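\documentclass{amsart}
\usepackage{amssymb}
\title{Removing a point from a Laurent series field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lr}{\cL_{\rm ring}}
\newcommand{\Lpas}{\cL_{\rm Pas}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}
\begin{abstract}
We give a short proof of Cluckers' theorem that an iterated Laurent
series field over a $p$-adic field or a finite field is in definable
bijection with itself minus a point, and so has a trivial Grothendieck
ring. The involution $x\mapsto\pi/x$ identifies the punctured maximal
ideal with a subgroup of index two in the multiplicative group, and
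one power map then suffices. We also prove the companion results in
the language of Denef--Pas.
\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck ring $K_0(K,\cL)$ of a structure $K$ in a language
$\cL$ was defined by Denef and Loeser \cite{DL} and by
Kraj\'{\i}\v{c}ek and Scanlon \cite{KS}. It vanishes as soon as some
definable set is in definable bijection with itself minus a point.
Cluckers and Haskell \cite{CH} found such bijections, in the language
of rings $\Lr$, for the valuation rings of $p$-adic fields and of
$\F_q((t))$; they report that Marker obtained one for $\Z_p$
independently. Cluckers \cite{C04} then treated iterated Laurent series
fields. We give a simpler proof of his theorems, which we now state.
Parameters are allowed in all definitions.

\begin{theorem}\label{thm:Qp}
Let $K=L((t_1))\cdots((t_n))$, with $L$ a finite extension of $\Q_p$
and $n\geq0$. There is an $\Lr$-definable bijection $K\to K^\times$,
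and $K_0(K,\Lr)=0$.
\end{theorem}

\begin{theorem}\label{thm:Fq}
The same holds for $K=\F_q((t_1))\cdots((t_n))$, with $n\geq1$.
\end{theorem}

The proof in \cite{C04} is organized around a group
$H(K,\cL)\subset\Z$, whose definition we recall in section
\ref{sect:proofs}. For theorem \ref{thm:Qp} one computes the indices of
$m$-th powers and the numbers of $m$-th roots of unity, constructs
definable root functions, and combines the resulting bijections for
several $m$. Theorem \ref{thm:Fq} is obtained there by a different
argument, in the plane.

We prove both theorems at once, for every henselian field with finite
residue field $\F_q$ and value group $\Z^r$. Let $R$ be the valuation
ring and $M=\pi R$ its maximal ideal. There are three steps.
\begin{itemize}
\item[(i)] Multiplication by $\pi^{q-1}$ makes room in $K$ for a copy
of $M$.
\item[(ii)] The injective map $x\mapsto x^e$, with $e=1+p(q-1)$, makes
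room for a copy of a certain subgroup of index two in $K^\times$.
\item[(iii)] This subgroup is a copy of $M\setminus\{0\}$, since both
are fundamental domains for $x\mapsto\pi/x$.
\end{itemize}
Comparing the two ways of making room gives one point. No roots have to
be chosen, no $p$-th powers have to be counted, and neither $p=2$ nor
the characteristic of $K$ requires a separate case.

The other two theorems of \cite{C04} concern a language $\Lpas$ of
Denef--Pas. In both, $K$ may carry any valuation onto a
lexicographically ordered group $\Z^r$, $r\geq1$, and any angular
component map.

\begin{theorem}\label{thm:R}
Let $K=\R((t_1))\cdots((t_n))$, with $n\geq1$. There is an
$\Lpas$-definable bijection $K\to K^\times$, and $K_0(K,\Lpas)=0$.
Moreover, $H(K,\Lr)=\Z$.
\end{theorem}

\begin{theorem}\label{thm:p}
Let $K=L((t_1))\cdots((t_n))$, with $L$ any field of characteristic
$p>0$ and $n\geq1$. There is an $\Lpas$-definable bijection
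$K\to K^\times$, and $K_0(K,\Lpas)=0$.
\end{theorem}

Several ingredients come from earlier work. Step (i), the comparison of
a ball with a punctured ball, and the idea of duplicating a set by a
power map are in \cite{CH} and \cite{C04}. Our proof of theorem
\ref{thm:p} is a condensed form of theirs. The formula defining $R$ goes
back to J.~Robinson \cite{Rob}. Inversion is used in \cite{C01} to cut
the $p$-adic line into a ball and a punctured ball, and reflections of
intervals are used in \cite{BSV} to compute Grothendieck rings of ordered
groups. What we add is step (iii), and the choice of subgroup in step
(ii) which lets one exponent do all the work. All of these arguments are
given in full below.

\subsection{Valued fields}
In this paper a valued field is a field $K$ with a surjective valuation
$v:K^\times\to\Z^r$, where $r\geq1$ and the order is lexicographic. We
put $v(0)=\infty$, and denote the valuation ring, its maximal ideal and
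the residue field by $R$, $M$ and $k$. The residue of $u\in R$ is
$\bar u$. Fix $\pi$ with $v(\pi)=(0,\ldots,0,1)$. This is the least
positive value, so $M=\pi R$. Let $w:K^\times\to\Z$ be the last
coordinate of $v$. For $m\geq1$, put
\[
P_m=\{x^m\mid x\in K^\times\},\qquad
W_m=\{x\in K^\times\mid w(x)\in m\Z\}.
\]
If $R$ is definable then so is $W_m$, because it is a finite union of
cosets of $R^\times P_m=v^{-1}(m\Z^r)$.

In a henselian field we have Hensel's lemma: if $f\in R[X]$ is monic,
each simple root of $\bar f$ in $k$ lifts to exactly one root of $f$ in
$R$.

\subsection{Iterated Laurent series fields}\label{sect:laurent}
Complete discretely valued fields are henselian, and a composition of
henselian valuations is henselian \cite{EP}. Hence
$L((t_1))\cdots((t_n))$ has a henselian valuation $v_n$ onto $\Z^n$
with residue field $L$. It records the order in $t_n$, then the order in
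$t_{n-1}$ of the leading coefficient, and so on. When $L$ is a finite
extension of $\Q_p$, composing once more with the valuation of $L$ gives
a henselian valuation onto $\Z^{n+1}$ with finite residue field.

\subsection{Grothendieck rings}
For definable sets, $X\cong Y$ means that there is a definable bijection
between them, and $X\sqcup Y$ is a union of disjoint definable copies.
The ring $K_0(K,\cL)$ is generated by classes $[X]$ of definable sets,
subject to $[X]=[Y]$ when $X\cong Y$, to $[X\sqcup Y]=[X]+[Y]$, and to
$[X\times Y]=[X][Y]$. Its unit is the class of a point.

\section{Languages of Denef--Pas}\label{sect:Pas}

An angular component map is a homomorphism $\ac:K^\times\to k^\times$
which agrees with $u\mapsto\bar u$ on $R^\times$. A language $\Lpas$ of
Denef--Pas \cite{Pas} has sorts for the field, the residue field and the
ordered value group, and symbols for $v$ and $\ac$. Extra structure is
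allowed on the last two sorts.

We need only that $R$ and the group $A=\ker(\ac)$ are $\Lpas$-definable.
Note that $A\cap R^\times=1+M$. Also $v(A)=\Z^r$, since any element of
$K^\times$ can be divided by a unit with the same angular component.

\section{Calculations with definable sets}\label{sect:calcul}

Throughout this section $K$ is a valued field, and $\cL$ is an expansion
of $\Lr$ in which $R$ is definable.

\begin{definition}
A definable set $X$ \emph{absorbs} a definable set $Y$ if
$X\sqcup Y\cong X$.
\end{definition}

If $X$ absorbs $Y$, then so does every definable set containing a
definable copy of $X$: use the identity outside that copy.

\begin{lemma}\label{lem:point}
If $K$ absorbs both $Y$ and $Y\setminus\{a\}$, where $a\in Y$, then
$K\cong K^\times$ and $K_0(K,\cL)=0$.
\end{lemma}
\begin{proof}
Take definable bijections $f:K\sqcup Y\to K$ and
$g:K\sqcup(Y\setminus\{a\})\to K$. Then
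$x\mapsto f(g^{-1}(x))-f(a)$ is a bijection $K\to K^\times$. Now
$[K]=[K^\times]+1$ gives $1=0$.
\end{proof}

\begin{lemma}\label{lem:ball}
Suppose that $A$ is a definable subgroup of $K^\times$, that
$A\cap R^\times=1+M$, and that $v(A)$ has a least positive element.
Then $K$ absorbs $M$.
\end{lemma}
\begin{proof}
Let $c\in A$ have least positive value. The set $S=A\cap R$ is the
disjoint union of $cS$ and $1+M$. So $S$ absorbs $M$, and hence $K$
does.
\end{proof}

\begin{lemma}\label{lem:fold}
We have $W_2\cong M\setminus\{0\}$.
\end{lemma}
\begin{proof}
Partition $K^\times$ into the pairs $\{x,\pi/x\}$. As
$w(x)+w(\pi/x)=1$, each pair has exactly one member in $W_2$. As
$v(x)+v(\pi/x)$ is the least positive value, each pair has exactly one
member in $M$. Send the former to the latter.
\end{proof}

\begin{proposition}\label{prop:power}
Suppose that, for some $e>1$, the map $x\mapsto x^e$ is injective on
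$K^\times$ and $P_e$ has finite index. Then $K$ absorbs
$M\setminus\{0\}$.
\end{proposition}
\begin{proof}
Write $[K^\times:P_e]=N+1$; here $N\geq1$ because $\pi\notin P_e$. Put
$G=W_{2N}$ and $B=\{x^e\mid x\in G\}$. By injectivity, $B\cong G$ and
$[P_e:B]=[K^\times:G]$. Computing $[K^\times:B]$ through $G$ and through
$P_e$, we get $[G:B]=N+1$. Thus $G$ is a disjoint union of $N+1$ copies
of itself. Since $W_2$ consists of $N$ cosets of $G$, it follows that
\[
G\cong G\sqcup W_2\cong G\sqcup(M\setminus\{0\}),
\]
by lemma \ref{lem:fold}. So $G$ absorbs $M\setminus\{0\}$, and hence $K$
does.
\end{proof}

\begin{remark}
For $r=1$ one can work inside $R\setminus\{0\}$ directly, as in
\cite{CH}, because every coset of $P_m$ meets $R$ in a scalar multiple
of $P_m\cap R$. This fails for $r>1$. In $\Q_p((t))$, with its valuation
onto $\Z^2$, the set $P_2\cap R$ has elements of least value and
$tP_2\cap R$ has none. The passage from $K^\times$ to $R\setminus\{0\}$
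in \cite[Lemma 1]{C04} therefore needs an additional argument in higher
rank. Lemma \ref{lem:fold} avoids the issue by replacing the punctured
ball with a group.
\end{remark}

The next proposition is needed only for theorem \ref{thm:p}.

\begin{proposition}\label{prop:plane}
If $K$ has characteristic $p>0$ and absorbs $M$, then it absorbs both
$M\times M$ and $(M\times M)\setminus\{(0,0)\}$.
\end{proposition}
\begin{proof}
Let $Y\subset K$ be definable. Then $K\times Y$ absorbs $M\times Y$. The
additive map $(x,y)\mapsto x^p+\pi y^p$ has trivial kernel, since
$\pi\notin P_p$, and so embeds $K\times Y$ in $K$. Therefore $K$ absorbs
$M\times Y$. In particular it absorbs $M\times M$ and
$Z=M\times(M\setminus\{0\})$.

Split the nonzero pairs $(x,y)\in M\times M$ according to whether
$v(x)\geq v(y)$ or $v(x)<v(y)$. The maps $(x,y)\mapsto(\pi x/y,y)$ and
$(x,y)\mapsto(y/x,x)$, respectively, take the two parts bijectively onto
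$Z$. It remains to absorb $Z$ twice.
\end{proof}

\section{The proofs of theorems 1--4}\label{sect:proofs}

\begin{proof}[Proof of theorems \ref{thm:Qp} and \ref{thm:Fq}]
By section \ref{sect:laurent}, $K$ has a henselian valuation onto some
$\Z^r$, with a finite residue field $\F_q$ of characteristic $p$. We use
nothing else about $K$.

Put $e=1+p(q-1)$. For $u\in R^\times$, the polynomial $X^e-\bar u$ has
$\bar u$ as its only root in $\F_q$, and this root is simple. By
Hensel's lemma, $u$ has exactly one $e$-th root in $K$. Hence
$x\mapsto x^e$ is injective on $K^\times$, and $P_e=v^{-1}(e\Z^r)$ has
index $e^r$.

The valuation ring is $\Lr$-definable, as
\[
R=\{x\in K\mid 1+\pi x^e\in P_e\}.
\]
Indeed, if $x\in R$, then $1+\pi x^e$ is a unit. If $x\notin R$, then
$v(\pi x^e)<0$, so $w(1+\pi x^e)=1+ew(x)$ is not divisible by $e$.

Proposition \ref{prop:power} now shows that $K$ absorbs
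$M\setminus\{0\}$. By Hensel's lemma $P_{q-1}\cap R^\times=1+M$, and
$v(P_{q-1})=(q-1)\Z^r$, so lemma \ref{lem:ball} shows that $K$ absorbs
$M$. Apply lemma \ref{lem:point}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:R}]
Let $m$ be odd. For $a\in\R^\times$, the polynomial $X^m-a$ has exactly
one real root, which is simple. Hensel's lemma for $v_n$ shows, as above,
that $x\mapsto x^m$ is injective on $K^\times$ and that
$[K^\times:P_m]=m^n$. These two facts do not involve a valuation. So,
for the given valuation $v$, proposition \ref{prop:power} with $e=3$
shows that $K$ absorbs $M\setminus\{0\}$. Lemma \ref{lem:ball} with
$A=\ker(\ac)$ shows that $K$ absorbs $M$, and lemma \ref{lem:point}
gives the bijection and $K_0(K,\Lpas)=0$.

We turn to the last assertion, which was not needed for the bijection.
By definition \cite{C04}, $H(K,\Lr)$ is generated by the numbers
$\lambda_m-1$, where
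\[
\lambda_m=[K^\times:P_m]\big/\sharp\{x\in K\mid x^m=1\},
\]
and $m>1$ runs over the exponents for which $\lambda_m$ is an integer
and there is an $\Lr$-definable $m$-th root function on $P_m$. We have
just seen that each odd $m>1$ qualifies, with $\lambda_m=m^n$.

By Hensel's lemma, a unit for $v_n$ is a square exactly when its residue
is positive, so $[K^\times:P_2]=2^{n+1}$. The series with positive
leading real coefficient form a finite union of cosets of $P_2$. This
definable set contains exactly one square root of each element of $P_2$.
So $2$ qualifies too, with $\lambda_2=2^n$. For the odd number
$m=3(2^n-1)$, the group $H(K,\Lr)$ therefore contains both $m$ and
$m^n-1$, and equals $\Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:p}]
Lemma \ref{lem:ball} with $A=\ker(\ac)$ shows that $K$ absorbs $M$.
By proposition \ref{prop:plane}, lemma \ref{lem:point} applies with
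$Y=M\times M$ and $a=(0,0)$.
\end{proof}

\end{document}
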